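# Deleting finite sets from additive bases: short proofs and sharper bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bienvenu, Girard and Lê proved that every additive basis of an infinite abelian group, or more generally of a translatable semigroup, has finitely many essential subsets. We prove this from the definitions in about a page. We also give short proofs of their two main quantitative theorems, and improve both. In particular, if deleting $k$ elements from a basis of order $h$ leaves a basis, its order is $O_k(h^{k+1})$. This exponent is optimal. The previous general bound, $O_k(h^{2k+1})$, used invariant means, whereas our proof uses no notion of density.

## 1. Introduction

Throughout, $T$ is a *translatable semigroup*: an infinite cancellative abelian semigroup such that $T\setminus(t+T)$ is finite for every $t\in T$. Examples are $\mathbb N$ and all infinite abelian groups. Let $G=T-T$ be its group of differences. For $Y\subseteq G$, write $jY$ for the set of sums of exactly $j$ elements of $Y$, repetitions allowed, with $0Y=\{0\}$.

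A set $A\subseteq T$ is a *basis* if $T\setminus hA$ is finite for some $h\ge1$. The least such $h$ is its *order*. A finite set $E\subseteq A$ is *essential* if $A\setminus E$ is not a basis and $E$ is minimal with this property.

Our main purpose is a simpler proof of the following theorem of Bienvenu, Girard and Lê [1, Theorem 1 and §1.3], in its full generality.

**Theorem 1.** *Every basis of $T$ has finitely many essential subsets.*

We also prove its two quantitative companions.

**Theorem 2.** *Let $h\ge2$ and $k\ge1$. Let $N$ be the number of essential subsets of size at most $k$ in a basis of $T$ of order at most $h$. Put $M=2(h-1)k\log_2(3k+1)$. Then*
$$N\le M^k,\qquad N\le (M+1)^{h-1},\qquad\text{and}\qquad N\le 2k-1\ \text{ if } h=2.$$

**Theorem 3.** *Let $A$ be a basis of $T$ of order at most $h$, and let $F\subseteq A$ have $k\ge 1$ elements. If $A\setminus F$ is a basis, its order is at most*
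$$\binom{h+k}{k+1}+\binom{h+k-1}{k}-1=\frac{h^{k+1}}{(k+1)!}+O_k(h^k).$$

As in [1], let $X_T(h,k)$ be the largest order that $A\setminus F$ can have in Theorem 3.

### Previous results

For $T=\mathbb N$, Theorem 1 is due to Deschamps and Farhi [2]. Farhi [4] gave a simpler proof, which uses the fact that a nonzero integer has finitely many prime divisors. The only general proof I know is that of [1]. It uses five preliminary lemmas and then analyses an infinite tower of finite quotients of $G$.

Hegarty [6] bounded $N$ in terms of $h$ and $k$ for $T=\mathbb N$. For general $T$, the bounds in [1, Theorem 2] are $N\ll_k h^k$, $N\ll_h(k\log k)^{h-1}$ for $k\ge2$, and $N\le 2k-1$ for $h=2$. Theorem 2 contains all three.

Following Erdős and Graham [3], Nash and Nathanson [9] proved $X_{\mathbb N}(h,k)\asymp_k h^{k+1}$. Using Kneser's theorem, Nash [8] obtained for $\mathbb N$ the bound of Theorem 3 without the term $-1$; see [5, Theorem 1.1]. Plagne [10] has a better bound for $X_{\mathbb N}(h,1)$. Lambert, Lê and Plagne [7] treated $k=1$ in several classes of groups. The best general bound I know is [1, Theorem 4]:
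$$X_T(h,k)\le(1+o_k(1))\,\frac{h^{2k+1}}{k!^2}\qquad(h\to\infty).$$

### What is new

* **Theorem 1** follows from one extremal choice of a coset (Lemma 5) and a direct proof of the Erdős–Graham criterion (Lemma 4). The argument needs no tower of quotients, no index estimate and no passage through weak bases. It does not even use that the subgroups involved have finite index.
* **Theorem 2** keeps the counting idea of [1, §3.2]. Attaching one character to each essential set gives all three bounds together. This removes the reduction from semigroups to groups, the duality of subgroup lattices and the enumeration of maximal subgroups. In Section 5 we also improve $(k\log k)^{h-1}$ to the optimal $k^{h-1}$.
* **Theorem 3** lowers the general exponent from $2k+1$ to $k+1$. Its proof is a connectivity argument, which replaces both invariant means and Kneser's theorem.

No result from the references is used in the proofs. Section 2 alone is the complete proof of Theorem 1.

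## 2. Proof of Theorem 1

Call $Y\subseteq G$ *large* if $T\setminus Y$ is finite. The elements $g$ for which $g+T$ and $T$ differ by a finite set form a subgroup containing $T$, so they form all of $G$. Hence translates of large sets are large.

Fix a basis $A$ with $hA$ large. Then $A$ is infinite, and $jA$ is large for every $j\ge h$. For finite $F\subseteq A$, define the subgroup
$$H_F=\langle a-a' : a,a'\in A\setminus F\rangle .$$
It can only shrink as $F$ grows. Every coset of $H_F$ contains a translate of the infinite set $A\setminus F\subseteq T$. Therefore
$$\text{a large set meets every coset of $H_F$ in an infinite set.}\tag{1}$$

The first lemma is the Erdős–Graham criterion [3], extended in [9], [7] and [1]. As in those papers' treatment of groups, we translate to remove negative terms. We apply this directly to $A$.

**Lemma 4.** *For finite $F\subseteq A$, the set $B=A\setminus F$ is a basis if and only if $H_F=G$.*

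*Proof.* Each $nB$ lies in one coset of $H_F$, so by (1) it can be large only if $H_F=G$.

Conversely, suppose $H_F=G$ and fix $b\in B$. For a sufficiently large $s$, every $f\in F$ can be written as $f=b+u_f-v_f$ with $u_f,v_f\in sB$. Put $v=\sum_{f\in F}v_f$ and $n=1+s|F|$. Both $B+v$ and $F+v$ lie in $nB$. Thus $hnB$ contains the large set $hA+hv$. ∎

**Lemma 5.** *There is a finite $F\subseteq A$ such that $H_F\subseteq H_E$ for every finite $E\subseteq A$.*

*Proof.* Consider the pairs $(j,C)$ such that $C$ is a coset of some $H_F$ and $C\cap jA$ is finite. There are such pairs with $j=0$, and by (1) there are none with $j\ge h$. Choose a pair with $j$ maximal and, subject to this, with $|C\cap jA|$ minimal. Fix $F$ such that $C$ is a coset of $H_F$.

We claim that $C\cap jA\neq\emptyset$. Suppose otherwise, and take $b\in A\setminus F$. If a sum of $j+1$ elements of $A$ lies in $b+C$, then all its terms lie in $F$, because deleting a term outside $F$ would leave an element of $C\cap jA$. So $(b+C)\cap(j+1)A$ is finite, contrary to the maximality of $j$.

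Now let $E\subseteq A$ be finite. If $H_{E\cup F}\ne H_F$, then $C$ splits into at least two cosets of $H_{E\cup F}$. One of them contains fewer points of $jA$ than $C$ does, contrary to minimality. Hence $H_F=H_{E\cup F}\subseteq H_E$. ∎

*Proof of Theorem 1.* Take $F$ from Lemma 5, and let $E$ be essential. By Lemma 4, $H_E\ne G$. Choose $b\in A\setminus(E\cup F)$. Both $A\setminus E$ and $A\setminus F$ lie in $b+H_E$. So their union $A\setminus(E\cap F)$ is not a basis, again by Lemma 4. The minimality of $E$ gives $E\subseteq F$. Thus all essential subsets lie in the finite set $F$. ∎

The consideration of $E\cap F$ goes back to [2, Lemma 11]. The observation that sums in a suitable coset must use the finitely many exceptional summands also underlies [1, §3.1].

## 3. Proof of Theorem 2

Let $\mathcal E$ be the family of essential subsets of size at most $k$. We may assume $N=|\mathcal E|\ge1$. Let $F$ be their union, which is finite by Theorem 1. Put $r=h-1$ and $Q=G/H_F$. Fix $b\in A\setminus F$, and for $a\in A$ let $\bar a$ be the class of $a-b$ in $Q$. Thus $\bar a=0$ for $a\notin F$.

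By (1), each coset $g+hb+H_F$ contains a sum of $h$ elements of $A$ that are not all in $F$. Hence
$$\text{every element of $Q$ is a sum of at most $r$ terms $\bar a$ with $a\in F$.}\tag{2}$$
In particular,
$$q:=|Q|\le\binom{|F|+r}{r}\le(|F|+1)^r.$$

For each $E\in\mathcal E$, choose a nontrivial character $\chi_E$ of $Q$ that is trivial on the proper subgroup $H_E/H_F$. Then
$$E=\{a\in A:\chi_E(\bar a)\ne1\}.\tag{3}$$
Indeed, the right side is a subset $E'$ of $E$, and $\chi_E$ is trivial on $H_{E'}/H_F$. So $H_{E'}\neq G$, and Lemma 4 and minimality give $E'=E$. By (3) the characters $\chi_E$ are distinct, so
$$N\le q-1.$$

Suppose $h=2$, and take $E\in\mathcal E$. At least $q/2$ elements of $Q$ lie outside $\ker\chi_E$. By (2) and (3), each of them equals $\bar a$ for some $a\in E$. Thus $q\le2k$ and $N\le2k-1$.

For general $h$, take a minimal subfamily $E_1,\dots,E_n$ of $\mathcal E$ with union $F$. Then $|F|\le nk$, and each $E_i$ contains an element $a_i$ lying in no other $E_j$. Evaluating at the $\bar a_i$ shows that the $2^n$ characters $\prod_{i\in I}\chi_{E_i}$, for $I\subseteq\{1,\dots,n\}$, are distinct. With $x=1/(3k)$, the binomial theorem gives
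$$2^n\le q\le\binom{nk+r}{r}\le\frac{(1+x)^{nk+r}}{x^r}\le e^{n/3}(3k+1)^r\le 2^{n/2}(3k+1)^r .$$
Hence $n\le2r\log_2(3k+1)$ and $|F|\le M$. The set $F$ has at most $|F|^k$ nonempty subsets of size at most $k$, so $N\le M^k$. Also $N<q\le(M+1)^r$. ∎

## 4. Proof of Theorem 3

The idea is that two overlapping sets fit inside one translate of their sum:
$$c\in Y\cap Z\quad\Longrightarrow\quad Y\cup Z\subseteq Y+Z-c.\tag{4}$$
We cover almost all of $T$ by translates of sumsets of $B$, add $B$ to make them overlap, and then apply (4) repeatedly.

**Proposition 6.** *Let $B\subseteq T$ be infinite, with $\langle B-B\rangle=G$. Suppose that the sets $P_i=x_i+n_iB$, for $1\le i\le m$, have large union, where $x_i\in G$ and $n_i\ge1$. Then $B$ is a basis of order at most*
$$n=\sum_{i=1}^m(n_i+1)-1.$$

*Proof.* The case $m=1$ is immediate, so let $m\ge2$.

*Step 1. If the list $P_1,\dots,P_m$ is split into two nonempty parts with unions $U$ and $V$, then $U+B$ meets $V+B$.*

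Suppose not. Then $U-B$ and $V-B$ are disjoint, since $u-b=v-b'$ implies $u+b'=v+b$. As $U\cup V$ is large, each $g\in G$ satisfies $g+c\in U\cup V$ for all but finitely many $c\in B$. So $U-B$ and $V-B$ partition $G$ into two nonempty sets.

Given $g\in G$ and $b,b'\in B$, choose $c\in B$ such that $g+b+c$ and $g+b'+c$ both lie in $U\cup V$. They lie both in $U$ or both in $V$, since otherwise
$$g+b+b'+c\in(U+B)\cap(V+B).$$
So $g+b$ and $g+b'$ lie in the same part of the partition. Each part is therefore invariant under translation by $B-B$, hence by all of $G$. This is impossible.

*Step 2. Gluing.*

By Step 1 we can number the $P_i$, one at a time, so that $P_i+B$ meets $(P_1\cup\dots\cup P_{i-1})+B$ for every $i\ge2$. Choose $b\in B$ such that $P_m+b$ meets $(P_1\cup\dots\cup P_{m-1})+B$. In the list
$$P_1+B,\quad\dots,\quad P_{m-1}+B,\quad P_m+b,$$
each set after the first meets the union of its predecessors. By (4) and induction, the union of these sets lies in a translate of their sum, that is, in a translate of $nB$. The union contains the large set $(P_1\cup\dots\cup P_m)+b$. So $nB$ is large. ∎

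*Proof of Theorem 3.* Let $B=A\setminus F$. By Lemma 4, $\langle B-B\rangle=G$. We use the standard cover (see [1, 5, 9]) by the sets
$$x+(h-j)B\qquad(0\le j\le h-1,\ \ x\in jF).$$
Their union contains $hA\setminus hF$, so it is large. Since $|jF|\le\binom{j+k-1}{k-1}$, Proposition 6 bounds the order of $B$ by
$$\sum_{j=0}^{h-1}(h-j+1)\binom{j+k-1}{k-1}-1=\binom{h+k}{k+1}+\binom{h+k-1}{k}-1. \qquad ∎$$

## 5. Complements

Nothing in this section is needed for Theorems 1–3.

### Removing the logarithm

**Proposition 7.** *In Theorem 2, with $r=h-1$, we also have*
$$N\le4\binom{4rk+r}{r}\ll_h k^{h-1}.$$

*Proof.* Keep the notation of Section 3. Call $a\in F$ *popular* if it lies in more than $N/(4r)$ members of $\mathcal E$. There are at most $4rk$ popular elements. Let $L\subseteq Q$ be the set of sums of at most $r$ terms $\bar a$ with $a\in F$ not popular. By (2),
$$q\le\binom{4rk+r}{r}|L|.$$

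Put $\varphi=\sum_{E\in\mathcal E}\chi_E$. If $g\in L$, then (3) gives $\chi_E(g)=1$ for at least $3N/4$ of the sets $E$, so $|\varphi(g)|\ge N/2$. Orthogonality of characters gives $\sum_{g\in Q}|\varphi(g)|^2=qN$. Hence $|L|\le4q/N$, and the bound follows. ∎

The exponent $h-1$ is optimal. Write an infinite vector space over $\mathbb F_2$ as
$$G=K\oplus\langle v\rangle\oplus W_1\oplus\dots\oplus W_r,\qquad v\neq0,\quad |W_i|=w=2^d.$$
Let $A$ be the union of $K$ and the subspaces $\langle v\rangle\oplus W_i$. Then $(r+1)A=G$. There are $w^r$ linear forms $\lambda$ with $\lambda(K)=0$ and $\lambda(v)=1$. For each of them, $A\cap\ker\lambda$ contains $0$ and spans $\ker\lambda$. So $A\setminus\ker\lambda$ is essential by Lemma 4. These sets are distinct and have size $k=r(w-1)+1$, and there are $w^r\ge(k/r)^r$ of them.

### Sharpness of Theorem 3

The set $B$ of integers congruent to $0$ or $1$ modulo $n\ge2$ is a basis of $\mathbb Z$ of order $n-1$.

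* Take $n=d^{k+1}$ with $d\ge2$, and $F=\{d,d^2,\dots,d^k\}$, as in the digit constructions of [1]. Expansion in base $d$ shows that $B\cup F$ has order at most $(k+1)(d-1)+1$. Thus $X_{\mathbb Z}(h,k)\gg_k h^{k+1}$.
* Take $n=2k+3$ and $F=\{3,5,\dots,2k+1\}$. Then $B\cup F$ has order $2$, so the bound $2k+2$ given by Theorem 3 for $h=2$ is attained.

For fixed $h$, Theorem 3 gives $X_T(h,k)\ll_h k^{h-1}$. So the lower bound $\gg_h k^h$ stated in the second half of [1, Theorem 7] should have exponent $h-1$. In the lifting argument of [1, §4.2], a coset all of whose representations use only deleted elements contains just finitely many $h$-fold sums. The lifted basis may therefore need $h+1$ summands.

### Groups of finite exponent

Suppose that $T=G$ has exponent $\ell$. In the proof of Theorem 3, fix $b\in B$. Each covering set $x+(h-j)B$ lies in $(x-jb)+hB$, and $x-jb$ belongs to the subgroup $\langle F-b\rangle$, which has at most $\ell^k$ elements. Proposition 6 gives
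$$X_G(h,k)\le\ell^k(h+1)-1.$$
This implies both parts of [1, Theorem 6], without the prime-power hypothesis in the second part. The bound of [1, Theorem 5] for $\sigma$-finite groups follows directly from Theorem 3.
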